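\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\cP{{\mathcal P}}
\newcommand\one{\mathbf{1}}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator\dist{dist}
\renewcommand\thesubsection{\arabic{subsection}}

\begin{document}
\title{The connectivity threshold of $k$-nearest neighbour graphs in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Join each point of a Poisson process on a $d$-dimensional torus of volume $n$ to its $k$ nearest neighbours. For every sufficiently large fixed $d$ we determine the threshold for connectivity of this graph. It is asymptotic to $(\log n)/I_d$, where $I_d\sim d\log d$ is the cost of the radially symmetric construction of Balister, Bollob\'as, Sarkar and Walters, and its fluctuations follow a discretised Gumbel law.

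We also answer, in these dimensions, two questions of Walters: the last small components are convex, and they have $k+1$ vertices plus a geometrically distributed excess. Finally, we show that in a high-dimensional cube, unlike the square, the last small components lie at the boundary. The planar constant remains open.
\end{abstract}

\subsection{Introduction}
Fix $d\ge2$ and let $\cP$ be a Poisson process of density 1 on the flat $d$-dimensional torus of volume $n$. The graph $G_{n,k}$ has vertex set $\cP$, and each vertex is joined by undirected edges to the $k$ vertices nearest to it. An event holds \emph{with high probability} (whp) if its probability tends to 1 as $n\to\infty$ with $d$ fixed.

Most work on the connectivity of this graph concerns $d=2$, with a square in place of the torus. Xue and Kumar~\cite{XK} showed that the threshold has order $\log n$. Balister, Bollob\'as, Sarkar and Walters placed it between $0.3043\log n$ and $0.5139\log n$~\cite{BBSW1}, and later proved that it is asymptotic to a constant times $\log n$~\cite{BBSW2}. Walters~\cite{W} lowered the upper bound to $0.4125\log n$ and showed that, near the threshold, the boundary plays no role. Falgas-Ravry and Walters~\cite{FRW} proved that the transition takes place in a window of bounded width, and Falgas-Ravry~\cite{FR} proved that the number of small components is approximately Poisson.

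These results leave open the value of the constant, the form of the transition inside its window, and the structure of the small components. It is suggested in~\cite{FRW} that the lower bound of~\cite{BBSW1} may be the truth. In~\cite{W} Walters asked how many vertices the small components have, and whether they are \emph{convex}, meaning that no other vertex lies in their convex hull. For graphs with a fixed connection radius such questions are settled, because the last obstruction is an isolated vertex~\cite{P}. Here the last obstruction is the solution of a free boundary problem. We solve that problem, and answer all three questions, in every sufficiently large dimension.

To state the results we describe the construction of~\cite{BBSW1} in $d$ dimensions. Take as the unit of length the radius $r_k$ of a ball of volume $k$, and normalise volume so that the unit ball has volume 1. Put $k+1$ points in the ball of radius $a$ about the origin and no points between radii $a$ and $b$. Then raise the density beyond radius $b$ until every ball of radius $R=b-a$ centred at distance $b$ from the origin contains $k+1$ points. Let $g(t)$ be the proportion of the sphere $|z|=t$ that lies in one such ball. The cheapest outer density has the form $e^{\lambda g(|z|)}$, and the configuration has probability $e^{-(J(a,b)+o(1))k}$, where
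\begin{align*}
E(\lambda,b,R)&=\int_{|z|>b}\big(e^{\lambda g(|z|)}-1\big)\,dz,\\
J(a,b)&=b^d-1-d\log a+\max_{\lambda\ge0}\big\{\lambda-E(\lambda,b,b-a)\big\}.
\end{align*}
Define
\begin{equation}\label{e:Id}
I_d=\inf_{0<a<b}J(a,b).
\end{equation}
Our main result is that in high dimensions no other configuration does better. In all of the following, $d_0$ is a sufficiently large absolute constant.

\begin{theorem}\label{t:constant}
Suppose that $d\ge d_0$ and $k=\lfloor c\log n\rfloor$. If $c<1/I_d$ then whp $G_{n,k}$ is not connected, and if $c>1/I_d$ then whp it is connected. Moreover, if $\alpha_d$ is the positive root of $\alpha(1+\alpha)^{d-1}=1$, then as $d\to\infty$
\begin{equation}\label{e:asymp}
I_d=\frac1{\alpha_d}+d\log\frac1{\alpha_d}+O(e^{-d/30})=d\big(\log d-\log\log d+o(1)\big).
\end{equation}
\end{theorem}

The second result is the limit law.

\begin{theorem}\label{t:law}
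Suppose that $d\ge d_0$. There are real numbers $m_n\sim(\log n)/I_d$ such that, uniformly in $k$,
\[
\Prb(G_{n,k}\text{ is connected})=\exp\big(-e^{-I_d(k-m_n)}\big)+o(1).
\]
\end{theorem}

In particular the window is no narrower than the bound of~\cite{FRW} allows; a converse of this kind was suggested in~\cite{FR}. The third result answers Questions~2 and~3 of~\cite{W} in these dimensions. We call every component other than the largest one \emph{small}.

\begin{theorem}\label{t:small}
Suppose that $d\ge d_0$. There are $\eps_0>0$ and $0<q<1$, depending only on $d$, with the following properties.
\begin{enumerate}
\item If $k\ge(1/I_d-\eps_0)\log n$ then whp every small component has Euclidean diameter at most $r_k/5$ and is at distance at least $r_k/2$ from all other vertices. In particular it is convex.
\item If $\Prb(G_{n,k}\text{ is connected})\to e^{-\nu}>0$, then the numbers of small components with $k+1+j$ vertices, $j=0,1,2,\dots$, converge jointly to independent Poisson variables with means $\nu(1-q)q^j$.
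\end{enumerate}
\end{theorem}
\begin{remark}
We shall see that $q=a^d$, where $(a,b)$ is the minimiser in~\eqref{e:Id}. Thus $q\le(3\log d/d)^d$, and the last small component is nearly always a complete graph on $k+1$ vertices.
\end{remark}

Finally, Walters' theorem that the boundary does not matter fails in high dimensions.

\begin{theorem}\label{t:cube}
Suppose that $d\ge d_0$, and replace the torus by a cube of volume $n$. There is $c'>1/I_d$ such that, if $1/I_d<c<c'$ and $k=\lfloor c\log n\rfloor$, then whp the graph is not connected and every small component lies within $O((\log n)^{1/d})$ of the boundary.
\end{theorem}

We have not computed $d_0$, and our estimates do not reach $d=2$.

As in~\cite{W}, the proof of Theorem~\ref{t:constant} charges for the points outside a small component, which must all avoid sending edges into it. We use all of these constraints at once, by attaching a Lagrange multiplier to each. A first choice of multipliers gives the right cost up to an error exponentially small in $d$. The quantitative isoperimetric inequality then shows that the empty region is almost a ball, and a second choice of multipliers removes the error. Using isoperimetric stability to show that a ball solves a perturbed problem is a familiar strategy; see~\cite{Fug,KM}.

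For Theorem~\ref{t:law} we compare $k$ with $k+1$ by inserting and deleting points, an idea used in~\cite{FRW}. A point placed near the outer edge of the optimal configuration affects only the constraints in a small cap of the sphere $|y|=b$. Packing and covering that sphere with caps gives matching upper and lower bounds.

\subsection{Notation and Preliminaries}
From now on lengths are in units of $r_k$, and $|A|$ is volume normalised so that the open ball $B(x,r)$ has $|B(x,r)|=r^d$. Integrals and perimeters are normalised in the same way. Thus $\cP$ has intensity $k$ and the torus has volume $n/k$. We write $\#A$ for the number of points of $\cP$ in $A$, and put $\mu_k(A)=\#A/k$. Diameter always means Euclidean diameter. The uniform probability measure on the unit sphere is $\sigma$, and $\av f=\int f\,d\sigma$.

When a compact set $F$ is understood, we write $D(y)=\dist(y,F)$ and $F_t=\{y:D(y)<t\}$. The \emph{cost} of a density $\rho\ge0$ is
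\[
I(\rho)=\int(\rho\log\rho-\rho+1).
\]
We shall often use the inequality
\begin{equation}\label{e:dual}
\rho\log\rho-\rho+1\ge\rho\varphi-(e^\varphi-1),
\end{equation}
in which equality holds only if $\rho=e^\varphi$.

We need four standard results.
\begin{itemize}
\item \emph{Isoperimetric stability}~\cite[Theorem 1.1]{FMP}. If $A$ has volume $v^d$ and perimeter $(1+\Delta)dv^{d-1}$, then $\Delta\ge0$ and some ball $B$ of radius $v$ has $|A\triangle B|\le C(d)\sqrt\Delta\,v^d$. Here $C(d)=O(d^9)$.
\item \emph{Sanov's theorem for Poisson processes} (see~\cite{FP}). Let $Q$ be a closed ball. Give a finite measure on $Q$ the cost of its density over $Q$, or cost $\infty$ if it has no density. The sublevel sets of the cost are weakly compact. The probability that $\mu_k|_Q$ lies in a weakly closed set on which the cost is at least $I$ is at most $e^{-(I-o(1))k}$.
\item \emph{The Mecke formula}~\cite{LP}. For $f\ge0$, summing over $m$-tuples of distinct points of $\cP$,
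\[
\E\sum f(z_1,\dots,z_m,\cP)=k^m\int\E f(z_1,\dots,z_m,\cP\cup\{z_1,\dots,z_m\})\,dz.
\]
\item \emph{Poisson approximation}~\cite{AGG}. Suppose that each indicator $Y_i$ in a countable family is independent of the collection of those outside its neighbourhood. Then the family is within $O(b_1+b_2)$, in total variation, of independent Poisson variables with the same means. Here $b_1=\sum\E Y_i\,\E Y_j$ is summed over neighbouring pairs, and $b_2=\sum\E Y_iY_j$ over distinct neighbouring pairs.
\end{itemize}

The next lemma is the $d$-dimensional form of Lemma~6 of~\cite{BBSW1}. It holds on the torus and in the cube.

\begin{lemma}\label{l:giant}
For each $d\ge2$ and $c>0$ there is $C$ such that, for $c\log n\le k\le\log n$, whp every small component has diameter at most $C$.
\end{lemma}
\begin{proof}
By the Chernoff bound there is $C_0\ge1$ such that whp no edge is longer than $C_0$. Tile the space with congruent cubes of diameter between $1/40$ and $1/20$. Call a tile \emph{bad} if it is empty or contains more than twice its expected number of points. A point with no bad tile within distance $1/10$ has at most $2k(3/20)^d<k$ points within that distance. So it is joined to every point of its own tile and of the adjacent tiles.

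Tiles are bad independently, with probability $n^{-\Omega(1)}$. Hence there is $T$ such that, for every fixed $L$, whp no box of side $L$ contains $T$ bad tiles. Enclose the 1-neighbourhood of each bad tile in a box made of tiles. Repeatedly replace two boxes within distance $2C_0$ of each other by the smallest box containing both. A box arising from $m$ bad tiles has side $O(m)$, and the first box to arise from $T$ or more would arise from fewer than $2T$. So whp the process ends with boxes of bounded size that are more than $2C_0$ apart.

Since $d\ge2$, the tiles outside the boxes form a connected set, and so their points lie in one component. Every other component lies in a single box and has $O(k)$ vertices.
\end{proof}

\subsection{The Variational Problem}
Let $F\subset\R^d$ be compact, let $\rho\ge0$ be locally integrable, and let $\mu$ be the measure with density $\rho$. Put
\[
O=\{y:\mu(B(y,D(y)))\ge1\}.
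\]
This is a closed set disjoint from $F$. It consists of the places where a vertex could lie without sending an edge to $F$. We call $(F,\rho)$ an \emph{obstruction} if $\mu(F)\ge1$ and $\rho=0$ almost everywhere on $F_2\setminus(F\cup O)$.

For $0<a<b$, let $\lambda$ attain the maximum in the definition of $J(a,b)$. Let $F$ be the closed ball of radius $a$ about 0. Let $\rho$ equal $a^{-d}$ on $F$, zero for $a<|z|<b$, and $e^{\lambda g(|z|)}$ for $|z|\ge b$. If $|y|=b$ then $\mu(B(y,b-a))=\partial E/\partial\lambda\ge1$, with equality when $\lambda>0$. The balls $B(y,D(y))$ increase as $y$ moves outwards. So $(F,\rho)$ is an obstruction, and its cost is $J(a,b)$. We call it \emph{radial}.

\begin{proposition}\label{p:main}
For $d\ge d_0$ there is a radial obstruction $(F_*,\rho_*)$ of cost $I_d$ such that every obstruction other than its translates has larger cost. Its parameters $a_*$, $b$, $R=b-a_*$ and $\lambda>0$ satisfy
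\[
\frac1d\le a_*\le\frac{3\log d}d,\qquad R=1+O(e^{-d/30}),\qquad I_d=\lambda-d\log a_*.
\]
Also $\rho_*\le2$ outside $F_*$, and \eqref{e:asymp} holds.
\end{proposition}

Densities that agree almost everywhere are identified. The proof has four steps. We first find the candidate. We then show that any competitor leaves an empty region of almost the least possible volume, and that this region is almost a ball. Finally we compare the competitor with the candidate exactly.

In this section asymptotic notation refers to $d\to\infty$. The letter $C$ denotes an absolute constant, and $K$ denotes a quantity of size $e^{o(d)}$ that does not depend on the obstruction. Both may change from line to line. Put
\[
\delta=d^{-1/3},\qquad\omega=e^{-d/20},\qquad\eta=e^{-\gamma d},
\]
where $0<\gamma<1/100$ is an absolute constant chosen in Step~2. Thus $K\eta\to0$ and $K\omega\le\eta^3$.

\bigskip\noindent{\it Step 1: The candidate.}
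For unit vectors $\theta,\psi$ write $x=\theta\cdot\psi$, and let $s(x)$ be the $\sigma$-measure of the cap $\{\theta':\theta'\cdot\psi>x\}$. Under $\sigma$ the variable $x$ has density $O(\sqrt d)(1-x^2)^{(d-3)/2}$. So on $[2/5,1]$ both this density and $s$ are at most $\omega$. For any integrable $P\ge0$ and any $\psi$, the fundamental theorem of calculus in the variable $x$ gives
\begin{equation}\label{e:order}
e^{\av P}-1=\int P(\theta)\exp\Big(\int_{\theta'\cdot\psi>\theta\cdot\psi}P(\theta')\,d\sigma(\theta')\Big)d\sigma(\theta).
\end{equation}

If $r$ and $D$ are within $\delta$ of 1 and $x\ge2/5$, then the ray in direction $\psi$ leaves $B(r\theta,D)$ at distance
\[
T(r,D,x)=rx+\sqrt{D^2-r^2(1-x^2)}
\]
from the origin. In this range $\partial T/\partial x\ge r$, and $\log T$ has bounded first and second derivatives.

Suppose that $1-\delta\le R<b\le1+\delta$ and $1\le\lambda\le2d$. Let $x_0=1-R^2/2b^2=1/2+o(1)$, so that $T(b,R,x_0)=b$. For $t>b$, the set of $\theta$ with $t\psi\in B(b\theta,R)$ is the cap on which $T(b,R,x)>t$, and it has measure $g(t)$. Applying \eqref{e:order} to $\lambda$ times its indicator, and integrating in polar coordinates, gives
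\begin{equation}\label{e:E}
E(\lambda,b,R)=\lambda\int_{x>x_0}e^{\lambda s(x)}\big(T(b,R,x)^d-b^d\big)\,d\sigma=\lambda U(b,R)-\xi b^d,
\end{equation}
where
\[
U(r,D)=\int_{x>x_0}e^{\lambda s(x)}T(r,D,x)^d\,d\sigma,\qquad
\xi=\lambda\int_{x>x_0}e^{\lambda s(x)}d\sigma\le K\omega.
\]

\begin{lemma}\label{l:U}
Fix $x_0$ and $\lambda$ as above. For $r,D$ within $\delta$ of $1$, the function $U(r,D)-D^d$ and its partial derivatives of order at most two are $O(K\omega)$.
\end{lemma}
\begin{proof}
First omit the factor $e^{\lambda s}$, and let $\tau=T(r,D,x_0)=1+o(1)$. The integral is then the volume of a cone with apex 0, together with the part of $B(r\theta,D)$ beyond the hyperplane $z\cdot\theta=\tau x_0$. So it equals $D^d$, plus the volume of the cone, minus the volume of the cap of the ball on the near side of the hyperplane.

The cone has volume $\kappa\tau^dx_0(1-x_0^2)^{(d-1)/2}$ for a constant $\kappa\le K$. The cap has volume $D^dh((r-\tau x_0)/D)$, where $h(u)$ is the volume of $\{z\in B(0,1):z_1>u\}$ and the argument of $h$ is $1/2+o(1)$. Both volumes, and their derivatives of order at most two, are therefore at most $K(3/4)^{d/2}$ in absolute value.

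Finally, $e^{\lambda s}-1=O(d\omega)$, and the derivatives of $T^d$ of order at most two are $O(d^2T^d)$. So restoring the factor changes each quantity by $O(K\omega)$.
\end{proof}

The first integrand in \eqref{e:E} vanishes at $x_0$. Writing subscripts for partial derivatives, we obtain
\begin{equation}\label{e:derivs}
\begin{split}
E_\lambda&=\int_{x>x_0}(1+\lambda s)e^{\lambda s}\big(T(b,R,x)^d-b^d\big)d\sigma=R^d+O(K\omega),\\
E_R&=\lambda U_D(b,R)=\lambda dR^{d-1}+O(K\omega),\\
E_b&=\lambda U_r(b,R)-\xi db^{d-1}=O(K\omega).
\end{split}
\end{equation}
We look for $R$, $a_*$ and $\lambda$, with $b=a_*+R$, such that
\begin{equation}\label{e:crit}
E_\lambda=1,\qquad db^{d-1}=\frac d{a_*}+E_b,\qquad E_R=\frac d{a_*}.
\end{equation}
Consider the box $|R-1|\le\sqrt\omega$, $1/d\le a_*\le3\log d/d$, $1\le\lambda\le2d$. By \eqref{e:derivs}, the two sides of the first, second and third equation change order between the two $R$-faces, the two $a_*$-faces and the two $\lambda$-faces respectively. So the Poincar\'e--Miranda theorem gives a solution, which we fix from now on.

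Since $E$ is convex in $\lambda$, this $\lambda$ attains the maximum defining $J_*=J(a_*,b)$. Let $(F_*,\rho_*)$ be the corresponding radial obstruction. Outside $F_*$ we have $\rho_*\le e^{\lambda\omega}\le2$. The function $E$ is homogeneous of degree $d$ in $(b,R)$, so $dE=bE_b+RE_R=db^d-d$ by \eqref{e:crit}. Hence $J_*=\lambda-d\log a_*$.

Let $\Phi(a)=(1+a)^d-1-d\log a$. It has $\Phi''\ge1$, and its minimum is $\Phi_d=\Phi(\alpha_d)=1/\alpha_d+d\log(1/\alpha_d)$. By \eqref{e:E}, \eqref{e:derivs} and \eqref{e:crit}, each of $R-1$, $J_*-\Phi(a_*)$ and $\Phi'(a_*)$ is $O(K\omega)$. Therefore
\begin{equation}\label{e:Jstar}
J_*=\Phi_d+O(K\omega).
\end{equation}
Since $\alpha_d\sim\log d/d$, this shows that $J_*$ satisfies \eqref{e:asymp}.

It remains to prove that an obstruction $(F,\rho)$ with $I(\rho)\le J_*$ is a translate of $(F_*,\rho_*)$. This will also show that $I_d=J_*$. Fix such an obstruction and write $|F|=a^d$. By Jensen's inequality, the cost incurred on $F$ is at least
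\begin{equation}\label{e:Fcost}
c(a)=\begin{cases}a^d-1-d\log a&\text{if }a\le1,\\0&\text{if }a>1.\end{cases}
\end{equation}
For $a\le1$, equality holds only if $\rho=a^{-d}$ on $F$.

\bigskip\noindent{\it Step 2: A bound with exponentially small error.}
Define $R_1$ by $R_1^d=1-\eta^3$, and let $D_0=\dist(F,O)$.

\begin{lemma}\label{l:rough}
We have $a\le3\log d/d$, $D_0\ge1-K\eta^{3/2}$ and $|F_{R_1}|\le(a+R_1)^d+K\eta^3$.
\end{lemma}
\begin{proof}
We begin with a local version of Kneser's estimate for parallel sets. For any $z$, any $u\le1$ and any $0<h\le1/d$, we claim that
\begin{equation}\label{e:shell}
A=\{y\in B(z,1):ue^{-h}<D(y)\le u\}\quad\text{satisfies}\quad|A|\le e^2dh.
\end{equation}
Let $\pi(y)$ be a nearest point of $F$ to $y$, and put $\pi_j(y)=\pi(y)+e^{-jh}(y-\pi(y))$. Then $D(\pi_j(y))=e^{-jh}D(y)$. Since $(\pi(y)-\pi(y'))\cdot(y-y')\ge0$, we also have $|\pi_j(y)-\pi_j(y')|\ge e^{-jh}|y-y'|$. So the sets $\pi_j(A)$ with $0\le j\le1/(dh)$ are disjoint, lie in $B(z,1+1/d)$, and have volume at least $|A|/e$. This proves \eqref{e:shell}.

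Let $V=F_{R_1}\setminus F$, and choose $\Omega\subset V\cap O$ with $|\Omega|=\min\{|V\cap O|,d^2\}$. Define
\[
\varphi_1(z)=\int_\Omega\frac{\one[\,|z-y|<D(y)\,]}{1-D(y)^d}\,dy.
\]
Each ball $B(y,D(y))$ with $y\in O$ has mass at least 1 and volume $D(y)^d$. Hence $\int\varphi_1(\rho-1)\ge|\Omega|$.

To bound $\varphi_1(z)$, split the $y\in B(z,1)$ according to $D(y)$. Those with $D(y)\le e^{-2/d}$ contribute at most 2. For $h=2^{-i}/d$ with $i\ge0$, those with $e^{-2h}<D(y)\le e^{-h}$ contribute at most $e^2dh\cdot2/(dh)$, by \eqref{e:shell}. Only $O(1+\gamma d)$ values of $i$ occur, so
\[
\|\varphi_1\|_\infty\le C(1+\gamma d).
\]
Two unit balls whose centres are at least $1/2$ apart meet in volume at most $(15/16)^{d/2}$. Therefore
\[
\|\varphi_1\|_2^2\le\eta^{-6}\big(d^22^{-d}+d^4(15/16)^{d/2}\big)\le\eta^{-6}e^{-d/40}.
\]
We now fix $\gamma$ so small that $e^{\|\varphi_1\|_\infty}(\|\varphi_1\|_2^2+\|\varphi_1\|_2)\le\eta^3$ for all large $d$.

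If $D_0<1$, let $B_0=B(y_0,D_0)$ for a point $y_0\in O$ nearest to $F$, and put $\tau=(1-D_0^d)/2$ and $\varphi=\varphi_1+\tau\one_{B_0}$. Otherwise put $\tau=0$ and $\varphi=\varphi_1$. Then $\int\varphi(\rho-1)\ge|\Omega|+2\tau^2$. Also
\[
e^\varphi-1-\varphi=(e^{\varphi_1}-1-\varphi_1)+\one_{B_0}\big[(e^\tau-1-\tau)+(e^\tau-1)(e^{\varphi_1}-1)\big],
\]
and so $\int(e^\varphi-1-\varphi)\le\tau^2+\eta^3$.

Now $\varphi=0$ on $F$ and $\rho=0$ on $V\setminus O$. Using \eqref{e:Fcost} on $F$, and \eqref{e:dual} outside $F\cup(V\setminus O)$, we obtain
\[
J_*\ge I(\rho)\ge c(a)+\min\{|V|,d^2\}+\tau^2-\eta^3.
\]
As $J_*<d^2-1$, this forces $|V|<d^2$. The Brunn--Minkowski inequality gives $|V|\ge(a+R_1)^d-a^d$. It follows that $a<1$, and then that $a\le3\log d/d$. Finally $(a+R_1)^d\ge(1+a)^d-K\eta^3$, so
\[
J_*\ge\Phi(a)+\big(|F_{R_1}|-(a+R_1)^d\big)+\tau^2-K\eta^3.
\]
The middle two terms are non-negative, and \eqref{e:Jstar} shows that each is at most $K\eta^3$.
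\end{proof}

\bigskip\noindent{\it Step 3: The empty region is almost a ball.}
Put $t_0=R-\eta$, so that $t_0<\min\{R_1,D_0\}$. If $F\subset B(0,\delta/2)$ and $t\ge1/2$, then $F_t$ is a union of balls containing 0. It therefore has the form $\{u\theta:0\le u<q_t(\theta)\}$, where $q_t$ is Lipschitz, $|q_t-t|\le\delta/2$ and $|\nabla q_t|\le q_t$.

\begin{lemma}\label{l:stable}
After a translation, $F\subset B(0,\delta/2)$ and the following holds. Let $\alpha$ be a measurable function on the sphere with $|\alpha|\le\delta$ and $\alpha\ge q_{t_0}-t_0$, and put $S=\av{(\alpha+R)^d}-(a+R)^d$. Then
\[
\av{(\alpha-a)^2}+|\av{\alpha-a}|\le KS.
\]
\end{lemma}
\begin{proof}
Let $v(t)=|F_t|^{1/d}$, and let the perimeter of $F_t$ be $(1+\Delta(t))dv(t)^{d-1}$. By the coarea formula, $v(t)=a+t+\int_0^t\Delta$. Put $\Gamma=\int_0^{t_0}\Delta$. Then $\Gamma\le K\eta^3$ by Lemma~\ref{l:rough}. Choose $t\in[t_0-1/d,t_0]$ with $\Delta=\Delta(t)\le d\Gamma$, and write $v=v(t)$. By isoperimetric stability we may translate so that
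\begin{equation}\label{e:L1}
|F_t\triangle B(0,v)|\le K\sqrt\Delta=o(1).
\end{equation}

Let $y\in F$. The points $y+w$ with $2^{-1/d}t<|w|<t$ and $w\cdot y\ge0$ lie in $F_t$. They occupy volume at least $t^d/4$, which is bounded away from zero, so one of them is in $B(0,v)$. Hence $|y|^2\le v^2-4^{-1/d}t^2=O(\log d/d)$, and so $F\subset B(0,\delta/2)$.

We next upgrade \eqref{e:L1} to an $L^2$ bound, by separating low and high frequencies as in Nash's inequality. Let $f=(q_t/v)^{d/2}$, so that $\av{f^2}=1$ and $f^{2/d}=1+O(\delta)$. Since $\sqrt{1+u}\ge1+u/3$ on $[0,1]$,
\[
1+\Delta=\Big\langle(q_t/v)^{d-1}\sqrt{1+|\nabla q_t|^2/q_t^2}\Big\rangle
\ge\av{f^{2-2/d}}+d^{-2}\av{|\nabla f|^2}.
\]
The function $\Psi(u)=1+(1-1/d)(u^2-1)-u^{2-2/d}$ has $\Psi(1)=\Psi'(1)=0$, and $\Psi''(u)=O(\delta)$ when $u^{2/d}=1+O(\delta)$. As $\av{\Psi(f)}=1-\av{f^{2-2/d}}$, we get
\[
\av{|\nabla f|^2}\le d^2\Delta+C\delta d^2\av{(f-1)^2}.
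\]
With this $C$, let $m=\lceil2C\delta d\rceil+2$. Spherical harmonics of degree at least $m$ have eigenvalue at least $md$. Those of lower degree span a space of dimension $N\le\binom{d+m}m\le K$, and the orthogonal projection onto this space has norm at most $\sqrt N$ from $L^1$ to $L^2$. Hence
\[
\av{(f-1)^2}\le N\av{|f-1|}^2+d\Delta+\tfrac12\av{(f-1)^2}.
\]
By \eqref{e:L1}, $\av{|f-1|}\le\av{|f^2-1|}\le K\sqrt\Delta$. It follows that $\av{(q_t-v)^2}\le K\Delta$.

Put $\alpha_0=q_t-t$. Since $0\le v-a-t\le\Gamma$, we have $\av{(\alpha_0-a)^2}\le K\Gamma$. Since $\av{(\alpha_0+t)^d}=v^d\ge(a+t)^d$, Taylor's theorem then gives $\av{\alpha_0-a}\ge-K\Gamma$.

Now let $S'=\av{(\alpha+t_0)^d}-(a+t_0)^d$. We have $S'\ge v(t_0)^d-(a+t_0)^d\ge\Gamma$. Also $S'\ge d(a+t_0)^{d-1}\av{\alpha-a}$ by convexity, so $\av{\alpha-a}\le S'$. Moreover $q_{t_0}\ge q_t+t_0-t$, so $0\le\alpha-\alpha_0\le1$. Therefore $\av{(\alpha-\alpha_0)^2}\le\av{\alpha-\alpha_0}\le KS'$, and the required bound holds with $S'$ in place of $S$.

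Finally, let $\kappa=((a+R)/(a+t_0))^{d-1}\in[1,1+K\eta]$. The function
\[
u\mapsto\big[(u+R)^d-(a+R)^d\big]-\kappa\big[(u+t_0)^d-(a+t_0)^d\big]
\]
and its derivative vanish at $u=a$, and its second derivative is $O(K\eta)$ for $|u|\le\delta$. So $S\ge S'-K\eta\av{(\alpha-a)^2}\ge S'/2$.
\end{proof}

\bigskip\noindent{\it Step 4: The exact comparison.}
For each direction $\theta$, let $r(\theta)\theta$ be the first point on the ray from 0 that lies in $O$ or is at distance $R+\eta$ from $F$. Write $D(\theta)$ for its distance from $F$, and put
\[
B_\theta=B(r(\theta)\theta,D(\theta)),\qquad\alpha=r-D,\qquad u=r-b,\qquad w=D-R.
\]
Then $|w|\le\eta$ by Lemma~\ref{l:rough}, and $|\alpha|\le\delta/2$. Since distance to $F$ is 1-Lipschitz, $D-t_0\le r-q_{t_0}$. So Lemma~\ref{l:stable} applies to $\alpha$.

The set $H=\{t\theta:0\le t<r(\theta)\}$ contains $F$, and $\rho=0$ almost everywhere on $H\setminus F$. We choose multipliers that favour the smaller balls:
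\[
p=1-w/\eta\in[0,2],\qquad\varphi(z)=\lambda\int p(\theta)\one[z\in B_\theta]\,d\sigma(\theta).
\]
If $p(\theta)>0$ then $r(\theta)\theta\in O$, and so $\mu(B_\theta\setminus H)\ge1$. Using \eqref{e:Fcost} on $F$ and \eqref{e:dual} outside $H$, we obtain
\begin{equation}\label{e:lower}
I(\rho)\ge\av{r^d}-1-d\log a+\lambda\av p-\int_{\R^d\setminus H}(e^\varphi-1).
\end{equation}
In the next lemma $E$ and its derivatives are evaluated at $(\lambda,b,R)$.

\begin{lemma}\label{l:outer}
$\displaystyle\int_{\R^d\setminus H}(e^\varphi-1)\le E+\lambda\av{p-1}+E_b\av u+E_R\av w-\eta^{-1}\av{w^2}+K\omega\av{u^2}$.
\end{lemma}
\begin{proof}
The ray in direction $\psi$ meets $B_\theta\setminus H$ only if $x=\theta\cdot\psi\ge1/2-o(1)$. For $x>2/5$ put
\[
X=T(r(\theta),D(\theta),x)^d,\quad Y=r(\psi)^d,\quad X_0=T(b,R,x)^d,\quad Y_0=b^d,
\]
and let $\ell=\lambda\int_{\theta'\cdot\psi>x}(p(\theta')-1)\,d\sigma(\theta')$. For $z$ on the ray, apply \eqref{e:order} to $P(\theta)=\lambda p(\theta)\one[z\in B_\theta]$, and drop the indicator in the exponent. Integrating over $z$ shows that the left side of the lemma is at most
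\begin{equation}\label{e:pair}
\lambda\iint_{x>2/5}p(\theta)\,e^{\lambda s(x)+\ell}\,(X-Y)_+\,d\sigma(\theta)\,d\sigma(\psi).
\end{equation}
Under $\sigma\times\sigma$, the variable $x$ is independent of $\theta$, and also of $\psi$. Write
\[
A=|u(\theta)|+|w(\theta)|+|u(\psi)|,\qquad N=\av{u^2}+\av{w^2}+\av{(p-1)^2}.
\]
We simplify \eqref{e:pair} in three stages.

First we remove $\ell$. We have $|\ell|\le\lambda\omega$, so $e^\ell\le1+\ell+\ell^2$. For fixed $x$, the function $\ell$ of $\psi$ has mean $\lambda s(x)\av{p-1}$ and mean square at most $\lambda^2\omega^2\av{(p-1)^2}$. Also
\[
\big|p(\theta)(X-Y)_+-(X_0-Y_0)_+\big|\le K(X_0+1)\big(A+|p(\theta)-1|\big),
\]
and $\int_{x>2/5}(X_0+1)\,d\sigma\le K$ by Lemma~\ref{l:U}. So, by Cauchy--Schwarz for each fixed $x$, the terms $\ell+\ell^2$ contribute at most
\begin{equation}\label{e:ell}
\lambda^2\av{p-1}\int_{x>x_0}se^{\lambda s}(X_0-Y_0)\,d\sigma+K\omega N.
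\end{equation}

Secondly, in the remaining term we replace $(X-Y)_+$ by $(X-Y)\one[x>x_0]$. These differ only when $X-Y$ and $x-x_0$ have opposite signs. Now $X^{1/d}-Y^{1/d}=T(b,R,x)-b+O(A)$, and $T(b,R,x)-b$ vanishes at $x_0$ and increases at rate at least $b$. So when they differ we have $|x-x_0|\le CA$ and $|X-Y|\le KA$. The quantity $A$ is at most three times the largest of its three terms. Each of those terms is independent of $x$, and the density of $x$ is at most $\omega$. The replacement therefore costs at most $K\omega N$.

Thirdly, we are left with
\[
\lambda\av{p\,U(r,D)}-\lambda\iint_{x>x_0}p(\theta)e^{\lambda s}\,Y.
\]
Since $Y\ge b^d+db^{d-1}u(\psi)$, the second term, with its sign, is at most
\[
-\xi b^d\av p-\xi db^{d-1}\av u+K\omega N.
\]
By Taylor's theorem and Lemma~\ref{l:U}, the first term is at most
\[
\lambda\big(U\av p+U_r\av u+U_D\av w+U_D\av{(p-1)w}\big)+K\av{w^2}+K\omega N,
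\]
where $U$ and its derivatives are evaluated at $(b,R)$.

Add these two bounds to \eqref{e:ell}. By \eqref{e:E} and \eqref{e:derivs}, the constant term is $E$, and the coefficients of $\av{p-1}$, $\av u$ and $\av w$ are $\lambda E_\lambda=\lambda$, $E_b$ and $E_R$. Since $p-1=-w/\eta$ and $\lambda U_D\ge d/2$, the remaining terms are at most
\[
\Big(-\frac d{2\eta}+K+\frac{K\omega}{\eta^2}\Big)\av{w^2}+K\omega\av{u^2}\le-\eta^{-1}\av{w^2}+K\omega\av{u^2}.\qedhere
\]
\end{proof}

Recall that $J_*=b^d-1-d\log a_*+\lambda-E$. Substituting Lemma~\ref{l:outer} in \eqref{e:lower} gives
\[
I(\rho)-J_*\ge\av{r^d}-b^d-d\log\frac a{a_*}-E_b\av u-E_R\av w+\eta^{-1}\av{w^2}-K\omega\av{u^2}.
\]
We have $u=(\alpha-a_*)+w$. By convexity,
\[
r^d\ge(\alpha+R)^d+d(\alpha+R)^{d-1}w\ge(\alpha+R)^d+db^{d-1}w-\frac{w^2}{4\eta}-K\eta(\alpha-a_*)^2.
\]
The terms in $\av w$ cancel, because $E_b+E_R=db^{d-1}$ by \eqref{e:crit}. With $S$ as in Lemma~\ref{l:stable}, we are left with
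\[
I(\rho)-J_*\ge S+\Theta(a)-E_b\av{\alpha-a}+\frac{\av{w^2}}{2\eta}-K\eta\av{(\alpha-a_*)^2},
\]
where
\[
\Theta(a)=(a+R)^d-b^d-d\log(a/a_*)-E_b(a-a_*).
\]
By \eqref{e:crit}, $\Theta(a_*)=\Theta'(a_*)=0$. Also $\Theta''\ge2$, so $\Theta(a)\ge(a-a_*)^2$. Lemma~\ref{l:stable} and the bound $E_b=O(K\omega)$ now give
\[
0\ge I(\rho)-J_*\ge\tfrac12\big(S+(a-a_*)^2+\eta^{-1}\av{w^2}\big).
\]

Hence $S=0$ and $a=a_*$, and for almost every $\theta$ we have $D(\theta)=R$ and $r(\theta)=b$. The set $F$ lies in $B(0,\delta/2)$ and avoids almost all the balls $B(b\theta,R)$, so $F\subset F_*$. It is closed and has the same volume as $F_*$, so $F=F_*$. Finally, equality must hold in \eqref{e:lower}, and hence in \eqref{e:dual} and \eqref{e:Fcost}. This gives $\rho=\rho_*$, and completes the proof of Proposition~\ref{p:main}.\qed

\subsection{Proofs of Theorems~\ref{t:constant}, \ref{t:law} and~\ref{t:small}}
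From now on $d\ge d_0$ is fixed, constants may depend on $d$, and $k\to\infty$. Let $\mu_*$ be the measure with density $\rho_*$.

For a finite non-empty set $F\subset\cP$, let $o=o(F)$ be the centre of the smallest ball containing $F$. For $y\in\cP\setminus F$, let $N(y)=\#B(y,D(y))-1$ be the number of other points that are nearer to $y$ than $F$ is. Put
\[
\kappa(F)=\min\{N(y):y\in\cP\setminus F,\ D(y)<2\}.
\]
We say that $F$ is
\begin{itemize}
\item \emph{shielded} if $\#F\ge k$ and $\kappa(F)\ge k$;
\item a \emph{cluster} if it has diameter at most $1/5$ and no other point of $\cP$ is within distance $1/2$ of it;
\item \emph{$\eps$-typical} if it is within Hausdorff distance $\eps$ of $o+F_*$, and $|\mu_k(o+B)-\mu_*(B)|<\eps$ for every ball $B\subset B(0,20)$.
\end{itemize}
Every component of $G_{n,k}$ is shielded. Distinct clusters are more than $1/2$ apart, so a bounded region contains a bounded number of them.

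\begin{lemma}\label{l:upper}
Fix $C$, $\eps>0$ and a unit cube. The probability that some shielded set of diameter at most $C$ meets the cube is at most $e^{-(I_d-o(1))k}$. There is $\beta>0$ such that, for large $k$, the probability that some such set is not $\eps$-typical is at most $e^{-(I_d+\beta)k}$.
\end{lemma}
\begin{proof}
Let $Q$ be a closed ball containing the $(C+30)$-neighbourhood of the cube. Consider pairs $(F,\mu)$, where $F$ is a non-empty compact subset of the closed $C$-neighbourhood of the cube and $\mu$ is a finite measure on $Q$. We use the Hausdorff and weak topologies. Let $\mathcal A$ be the set of pairs such that $\mu(F)\ge1$ and the closure of $B(y,D(y))$ has mass at least 1 for every $y$ in the support of $\mu$ with $0<D(y)<2$. The set $\mathcal A$ is closed, and it contains $(F,\mu_k|_Q)$ whenever $F$ is shielded.

A pair in $\mathcal A$ of finite cost becomes an obstruction when its density is extended by 1 outside $Q$. By Proposition~\ref{p:main} its cost is at least $I_d$, with equality only for translates of $(F_*,\mu_*)$. Weak convergence to an absolutely continuous measure is uniform over balls. So these translates have an open neighbourhood $\mathcal U$ in which all pairs satisfy the two conditions for being $\eps$-typical.

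The space of sets $F$ is compact, so the projections of $\mathcal A$ and $\mathcal A\setminus\mathcal U$ to the space of measures are closed. The cost has compact sublevel sets, so its infimum over the second projection is strictly larger than $I_d$. Now apply Sanov's theorem.
\end{proof}

\begin{lemma}\label{l:lower}
Work in $\R^d$ or in a half-space. Let $F$ be compact, and let $O$ be a closed set containing all points with $D(y)\ge2$. Let $\rho$ be bounded and vanish outside $F\cup O$. Suppose that $\mu(F)\ge1$, and that $\mu(B(y,D(y)))\ge1$ for all $y\in O$. Fix $M$. Then there is an event of probability at least $e^{-(I(\rho)+o(1))k}$, depending only on $\cP\cap F_5$, on which $\cP\subset F\cup O$, $\#F\ge k+M$, and $\#B(y,D(y))\ge k+M$ for all $y\in O$.
\end{lemma}
\begin{proof}
If $D(y)>2$ then $B(y,D(y))$ contains $B(y',2)$ for some $y'$ with $D(y')=2$. So it is enough to consider $D(y)\le2$. For a Poisson process of intensity $(1+\eps)k\rho$ on $F_5$, the event has probability tending to 1, by the law of large numbers (which is uniform over balls). The logarithm of the likelihood ratio of this process with respect to $\cP$, divided by $k$, tends in probability to the cost of $(1+\eps)\rho$ on $F_5$. Change measure and let $\eps\to0$.
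\end{proof}

We record what a typical shielded set looks like. Put $M(t)=\mu_*(B(t\theta,t-a_*))$ for $t>a_*$, and $M(t)=0$ otherwise. This function is continuous and non-decreasing. It is less than 1 for $t<b$ and greater than 1 for $t>b$. If $F$ is $\eps$-typical then $\mu_k(B(y,D(y)))-M(|y-o|)$ tends to zero with $\eps$, uniformly for $D(y)\le2$. So, given $\eps'>0$, if $\eps$ is small enough then every $\eps$-typical shielded set has the following properties.
\begin{enumerate}
\item[(a)] Every point of $\cP\setminus F$ has $|y-o|>b-\eps'$.
\item[(b)] For every location $y$ with $|y-o|\ge b+\eps'$, we have $\#B(y,D(y))\ge(1+\eps)k$.
\end{enumerate}
In particular $F$ is a cluster with fewer than $2k$ points. If $\#F\ge k+1$ then no edge leaves or enters $F$, and so $F$ is a component.

For $i\in\{0,1\}$ and $j\ge0$, let $W(i,j)$ be the expected number, per unit volume, of clusters with $\kappa(F)\ge k+i$ and $\#F=k+1+j$. This is a local quantity, so we may compute it on a torus of side 100.

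If we delete from $\cP$ a point of a cluster, then what remains of the cluster is still a cluster, and $\kappa$ does not decrease. The deleted point lies within $1/5$ of any one of the remaining points. So the Mecke formula gives $(k+2+j)W(i,j+1)\le5^{-d}kW(i,j)$, and hence
\begin{equation}\label{e:tail}
W(i,j+1)\le5^{-d}W(i,j).
\end{equation}
Lemma~\ref{l:lower}, applied to $(F_*,\rho_*)$, bounds $\sum_{j'\ge j}W(i,j')$ from below. Together with \eqref{e:tail} and Lemma~\ref{l:upper}, this gives
\begin{equation}\label{e:Wrate}
W(i,j)=e^{-(I_d+o(1))k}
\end{equation}
for each fixed $i$ and $j$. By Lemma~\ref{l:upper} again, for every fixed $\eps$ the $\eps$-typical clusters contribute $(1-o(1))W(i,j)$.

The next lemma is the key to the limit law.

\begin{lemma}\label{l:ratio}
For fixed $i$ and $j$ we have
\[
\frac{W(i,j+1)}{W(i,j)}\to a_*^d\qquad\text{and}\qquad\frac{W(1,j)}{W(0,j)}\to e^{-\lambda}.
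\]
\end{lemma}
\begin{proof}
Fix a small $\eps'>0$, and let $\eps$ be much smaller. Below, typical means $\eps$-typical.

Suppose that $F$ is typical and counted by $W(i,j)$. Adding to $F$ any point of $B(o,a_*-\eps')$ changes no $D(y)$ or $N(y)$ with $y\in\cP\setminus F$, and leaves $F$ a cluster. Conversely, suppose that $F$ is typical and counted by $W(i,j+1)$, and let $z\in F$. Then $F\setminus\{z\}$ is still close to $o+F_*$ in Hausdorff distance, and so $z$ is within $a_*+\eps'$ of $o(F\setminus\{z\})$. By the Mecke formula,
\[
(1-o(1))(a_*-\eps')^d\le\frac{(k+2+j)W(i,j+1)}{kW(i,j)}\le(1+o(1))(a_*+\eps')^d.
\]
This proves the first limit.

For $b<|z|<b+R$, let $C(z)=\{\theta:z\in B(b\theta,R)\}$. This is an open cap, every sufficiently small cap arises in this way, and
\begin{equation}\label{e:cap}
\rho_*(z)=e^{\lambda\sigma(C(z))}.
\end{equation}
Fix $\zeta>0$. By Vitali's covering theorem we can choose distinct points $z_1,\dots,z_m$ whose caps form a \emph{packing}: their closures are disjoint and their total measure is at least $1-\zeta$. We can also choose points whose caps form a \emph{covering} of the sphere with total measure at most $1+\zeta$. To do so, take a sufficiently good packing and cover what is left by small caps.

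In either case, let $U_1,\dots,U_m$ be small disjoint balls about the $z_l$, and consider any points $z_l'\in o+U_l$. If the $U_l$, $\eps'$ and $\eps$ are small enough, then by compactness the following holds for every typical $F$ and every $y$ with $\big||y-o|-b\big|\le\eps'$. The ball $B(y,D(y))$ contains at most one of the $z_l'$ in the case of a packing, and at least one in the case of a covering. By (a) and (b), every other point $y\in\cP\setminus F$ has $N(y)>k+m+1$ when $k$ is large, and so would a new point at $z_l'$.

Take a packing, and let $F$ be typical and counted by $W(1,j)$. Deleting one point from each $o+U_l$ leaves a cluster counted by $W(0,j)$. There are at least $\prod_lk(\mu_*(U_l)-\eps)$ ways of doing this. So the Mecke formula gives
\[
(1-o(1))W(1,j)\prod_l(\mu_*(U_l)-\eps)\le W(0,j)\prod_l|U_l|.
\]

Take a covering, and let $F$ be typical and counted by $W(0,j)$. Inserting one point anywhere in each $o+U_l$ produces a cluster counted by $W(1,j)$. Afterwards $o+U_l$ contains at most $k(\mu_*(U_l)+\eps)+1$ points. So
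\[
(1-o(1))W(0,j)\prod_l|U_l|\le W(1,j)\prod_l(\mu_*(U_l)+\eps).
\]

Let $k\to\infty$, then let $\eps\to0$, and then shrink the $U_l$. By \eqref{e:cap}, every limit point of $W(1,j)/W(0,j)$ lies between $e^{-\lambda(1+\zeta)}$ and $e^{-\lambda(1-\zeta)}$. Since $\zeta$ was arbitrary, the second limit follows.
\end{proof}

Put $p_k=k^{-1}\sum_{j\ge0}W(0,j)$. Thus $np_k$ is the expected number of shielded clusters with more than $k$ points on the torus. By \eqref{e:tail} and \eqref{e:Wrate}, $p_k=e^{-(I_d+o(1))k}$.

Passing from $k$ to $k+1$ changes the unit of length by a factor $1+o(1)$. This makes no difference to typical sets, which meet the cut-offs $1/5$, $1/2$ and $2$ with room to spare. So $p_{k+1}\sim k^{-1}\sum_{j\ge1}W(1,j)$. Let $q=a_*^d$. By Lemma~\ref{l:ratio}, \eqref{e:tail} and the identity $I_d=\lambda-d\log a_*$, we obtain
\begin{equation}\label{e:ratio}
\frac{p_{k+1}}{p_k}\to e^{-\lambda}a_*^d=e^{-I_d}\qquad\text{and}\qquad\frac{W(0,j)}{kp_k}\to(1-q)q^j.
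\end{equation}

We now return to the whole torus. Take $C\ge1$ from Lemma~\ref{l:giant} with $c=1/(2I_d)$. Fix a small $\eps$, and take $\beta$ from Lemma~\ref{l:upper}. Choose $0<\eps_0<1/(2I_d)$ so small that, whenever
\begin{equation}\label{e:range}
(1/I_d-\eps_0)\log n\le k\le\log n,
\end{equation}
we have $ne^{-(I_d+\beta)k}\to0$ and $np_k\le n^{1/3}$. In this range, whp every shielded set of diameter at most $C$ is $\eps$-typical. By Lemma~\ref{l:giant}, whp the small components are then exactly the shielded clusters with more than $k$ points. In particular the first part of Theorem~\ref{t:small} holds in this range.

The Poisson approximation now proceeds as in~\cite{FR}. Tile the torus with congruent cubes of diameter between $1/20$ and $1/10$, so that each contains $o(F)$ for at most one cluster $F$. For a tile $Q$, let $Y_{Q,j}$ indicate that there is a shielded cluster with $k+1+j$ points and $o(F)\in Q$. This depends only on the points within distance 5 of $Q$. Call two indicators neighbours if their tiles are within distance 10. Then $b_1=O((np_k)^2k/n)=o(1)$.

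If two distinct neighbouring indicators equal 1, then neither cluster is $\eps$-typical. Indeed, the other cluster puts $k$ points in a ball of radius $1/5$ disjoint from $o+F_*$, whereas such a ball has mass at most $2\cdot5^{-d}$ under the translate of $\mu_*$. So $b_2=O(ne^{-(I_d+\beta)k})=o(1)$.

It follows that, uniformly in the range \eqref{e:range}, the numbers of small components with $k+1+j$ vertices ($j\ge0$) are within $o(1)$ in total variation of independent Poisson variables with means $nW(0,j)/k$. In particular
\begin{equation}\label{e:poisson}
\Prb(G_{n,k}\text{ is connected})=e^{-np_k}+o(1).
\end{equation}

Connectivity is monotone in $k$, and $p_k=e^{-(I_d+o(1))k}$. So \eqref{e:poisson} and Proposition~\ref{p:main} prove Theorem~\ref{t:constant}. They also show that outside the range \eqref{e:range} there is nothing to prove in Theorem~\ref{t:small}. Inside it, the hypothesis of the second part says that $np_k\to\nu$, and the conclusion follows from \eqref{e:ratio} and \eqref{e:tail}.

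Finally, let $k_n$ be the least $k$ in the range \eqref{e:range} with $np_k\le1$, and put $m_n=k_n+\log(np_{k_n})/I_d$. Then $k_n\sim(\log n)/I_d$. By \eqref{e:ratio} we have $m_n-k_n=O(1)$, and $np_k\sim e^{-I_d(k-m_n)}$ whenever $k-k_n$ is bounded. For such $k$, Theorem~\ref{t:law} follows from \eqref{e:poisson}. Monotonicity extends it to all $k$.\qed

\subsection{Proof of Theorem~\ref{t:cube}}
If $c>1/I_d$, then Lemmas~\ref{l:giant} and~\ref{l:upper} show that whp all small components lie within a bounded distance (in units of $r_k$) of the boundary. It remains to find a cheap obstruction on a face. In the following construction, asymptotic notation refers to $d\to\infty$.

Work in the half-space $z_1\ge0$, and let $F$ be its intersection with $F_*$. For unit vectors $\theta$ with $\theta_1\ge0$, define $R(\theta)$ by
\[
R(\theta)^d=\begin{cases}3/2&\text{if }\theta_1\ge d^{-1/2},\\2+1/d&\text{otherwise,}\end{cases}
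\]
and let $O=\{t\theta:\theta_1\ge0,\ t\ge a_*+R(\theta)\}$. Let $\rho$ equal $2a_*^{-d}$ on $F$, 1 on $O$, and 0 elsewhere. Then $\mu(F)=1$.

Consider $y=(a_*+R(\theta))\theta$, for which $D(y)=R(\theta)$. At least half of $B(y,D(y))$ lies in the half-space. A coordinate of a uniform point of the unit ball, or of the unit sphere, is asymptotically normal with variance $1/d$. So if $\theta_1\ge d^{-1/2}$, this proportion is at least $0.8$. The part of the ball that lies in the half-space but not in $O$ is contained in $B(0,1+o(1))$, and so has volume at most $(\sqrt3/2+o(1))^d$. In both cases, therefore, $\mu(B(y,D(y)))\ge1$. The balls increase as $y$ moves outwards, so Lemma~\ref{l:lower} applies.

The directions with $\theta_1\ge d^{-1/2}$ make up at least $0.3$ of the hemisphere. Hence the part of the half-space outside $O$ has volume at most
\[
\tfrac12\big(0.3\cdot\tfrac32+0.7(2+1/d)\big)(1+a_*)^d\le0.93(1+a_*)^d.
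\]
By \eqref{e:crit}, $(1+a_*)^d\ge d/(4\log d)$. Since $\Phi(a_*)=I_d+o(1)$ and $I_d\le2d\log d$, the cost $I'$ of $\rho$ satisfies
\[
I'\le\Phi(a_*)-0.07(1+a_*)^d+\log2<(1-1/d)I_d
\]
once $d_0$ is large enough. So $c'=(1-1/d)/I'$ is larger than $1/I_d$.

Now fix $d$. On the event given by Lemma~\ref{l:lower} with $M=1$, no edge joins $\cP\cap F$ to any other point, because the diameter of $F$ is less than its distance from $O$. One face of the cube has room for $n^{1-1/d-o(1)}$ independent copies of this event. Each has probability at least $n^{-cI'-o(1)}$. So if $c<c'$ then whp one of them occurs, and the graph is not connected.\qed

\subsection*{Open Questions}
We used the assumption that $d$ is large to make the influence of the empty region on the surrounding balls exponentially small. In the plane this influence is of constant order, and our estimates are too crude to control it.

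\begin{question}
Is the cheapest obstruction radial for every $d\ge2$?
\end{question}
\noindent
The first bound in Lemma~\ref{l:upper} needs nothing else about the dimension. So a positive answer for $d=2$ would show that the radial construction of~\cite{BBSW1} gives the planar critical constant.

\begin{question}
What is the order of $m_n-(\log n)/I_d$?
\end{question}
\noindent
Our argument gives only $o(\log n)$.

\begin{question}
What is the least dimension in which the boundary of the cube determines the threshold?
\end{question}
\noindent
By~\cite{W} it is at least three, and by Theorem~\ref{t:cube} it is finite.

\end{document}
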